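\documentclass[a4paper,11pt]{article}

\usepackage[top=3.0cm, bottom=3.0cm, inner=2.5cm, outer=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage{hyperref}

\title{Vertex-connectivity of graphs with Bakry--\'Emery curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We prove that a connected non-complete graph with minimum degree $\delta$ and Bakry--\'Emery curvature at least $K$ has vertex-connectivity at least $(3\delta+4K+3)/9$. This replaces the bound $(\delta+2K+5)/8$ of Horn, Purcilly, and Stevens by a sharp one, and we find all parameters for which equality occurs. In particular, non-negative curvature forces vertex-connectivity at least $(\delta+1)/3$, with equality only for the strong product of the infinite path and a complete graph. For triangle-free graphs, we obtain the sharp bound $(\delta+K)/2$.
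\end{abstract}

\section{Introduction}

A lower bound on Ricci curvature is a local condition with global consequences. For graphs, such a condition is provided by the Bakry--\'Emery curvature \cite{BE,LY10}, whose value at a vertex is determined by the ball of radius two around it (see \cite{CLP20} for a systematic study). One of the most basic global questions is how hard it is to disconnect a graph whose curvature is bounded below.

The {\it vertex-connectivity} $\kappa$ of a connected non-complete graph $G$ is the least number of vertices whose deletion disconnects $G$. By Menger's theorem, it is the largest number of internally disjoint paths that can be guaranteed between any two vertices. It never exceeds the edge-connectivity, which in turn never exceeds the minimum degree. The link between vertex-connectivity and Bakry--\'Emery curvature was discovered by Horn, Purcilly, and Stevens.

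\begin{theorem}[\cite{HPS}]\label{HPS}
Let $G$ be a connected non-complete graph with minimum degree $\delta$ and Bakry--\'Emery curvature at least $K$. Then $\kappa\ge(\delta+2K+5)/8$.
\end{theorem}

To our knowledge, this is still the best known estimate, and the optimal inequality between $\kappa$, $\delta$, and $K$ has remained open, even for $K=0$. Our main result supplies a sharp inequality, valid for finite and infinite graphs and for curvature of either sign.

\begin{theorem}\label{main}
Let $G$ be a connected non-complete graph with minimum degree $\delta$ and Bakry--\'Emery curvature at least $K\in\mathbb{R}$. Then
\begin{equation}\label{mainineq}
\kappa\ge\frac{3\delta+4K+3}{9}.
\end{equation}
\end{theorem}

The new bound exceeds the old one by $\left(8\delta+7(\delta+2K-3)\right)/72$, which is positive whenever the old bound is at least $1$. The next theorem describes when \eqref{mainineq} is attained. We write $\mathbb{Z}\boxtimes K_k$ for the strong product of the two-way infinite path and the complete graph $K_k$. It arises from the path by replacing every vertex with a $k$-clique and joining consecutive cliques completely.

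\begin{theorem}\label{equality}
Let $\kappa,\delta$ be positive integers and let $K\in\mathbb{R}$. Some graph attains equality in \eqref{mainineq} with these parameters if and only if
\begin{equation}\label{param}
\delta=2m+\kappa-1\quad\text{and}\quad K=\frac32(\kappa-m)\quad\text{for an integer } m\ge\kappa.
\end{equation}
If $m>\kappa$, the graph can be chosen finite. If $m=\kappa$, the only such graph is $\mathbb{Z}\boxtimes K_\kappa$.
\end{theorem}

For every $\delta$ and every real $K\le0$, these results determine the least possible vertex-connectivity up to an additive error of one (Remark \ref{allK}). For $K=0$, they determine it exactly.

\begin{corollary}\label{zero}
Let $G$ be a connected non-complete graph with minimum degree $\delta$ and non-negative Bakry--\'Emery curvature. Then $\kappa\ge(\delta+1)/3$, and equality holds if and only if $G\cong\mathbb{Z}\boxtimes K_\kappa$.
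\end{corollary}

Thus, under non-negative curvature, minimum degree $3l-3$ forces $l$-connectivity for every $l\ge 2$, while minimum degree $3l-4$ does not. The extremal graph in Corollary \ref{zero} is infinite, and we do not obtain the optimal bound for $K>0$ or for finite graphs with $K=0$. For finite non-negatively curved graphs, the best constant $c$ in $\kappa\ge c\,\delta$ lies between $1/3$ and $2/5$ (Remark \ref{positive}).

The extremal graphs in Theorem \ref{equality} contain many triangles. When triangles are scarce, a better estimate is available.

\begin{theorem}\label{triangle}
Let $G$ be a connected non-complete graph with minimum degree $\delta$ and Bakry--\'Emery curvature at least $K$. If each edge of $G$ lies in at most $t$ triangles, then
$$\kappa\ge\frac{2\delta+2K-t}{4}.$$
In particular, $\kappa\ge(\delta+K)/2$ if $G$ is triangle-free. For all integers $m\ge\kappa\ge1$, the last bound is attained with $\delta=2m$ and $K=2(\kappa-m)$.
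\end{theorem}

Let us place these results among earlier ones. For edge cuts, the picture under non-negative Bakry--\'Emery curvature is complete. Chen, Koolen, and Liu \cite{CKL} show that the edge-connectivity is at least $\delta-1$, and Chen, Liu, and Yang \cite{CLYang} classify the graphs attaining this value. Corollary \ref{zero} shows that vertex cuts can be about three times smaller, and no more. For Lin--Lu--Yau curvature, connectivity estimates are given in \cite{CLYou,Brooks}. Among highly symmetric graphs, the closest analogue of Corollary \ref{zero} is the theorem of Mader \cite{Mader} and Watkins \cite{Watkins} that a finite connected vertex-transitive graph of degree $d\ge 2$ has vertex-connectivity at least $2(d+1)/3$.

Our method comes from \cite{CKL}, which builds on \cite{HPS}. There, one selects an extremal vertex on a minimum edge cut and tests the curvature inequality with a function that takes two values on its neighborhood, one for each side of the cut. The ratio of the two values is chosen so that the Laplacian vanishes. For a vertex cut, the selected vertex also has neighbors inside the cut. They belong to neither side, and their degrees are not controlled. We add two ideas to deal with them. First, each vertex of the cut receives the average value of its neighbors outside the cut. Second, we select the vertex that maximizes $ab/(a+b)$, where $a$ and $b$ count its neighbors on the two sides.

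By a theorem of Dirac \cite{Dirac}, any $l\ge 2$ vertices of a finite $l$-connected graph lie on a common cycle. Together with Corollary \ref{zero}, this gives the following consequence.

\begin{corollary}
In a finite connected graph with minimum degree $\delta\ge2$ and non-negative Bakry--\'Emery curvature, any $\lceil(\delta+2)/3\rceil$ vertices lie on a common cycle.
\end{corollary}

We close the introduction by fixing notation. All graphs $G=(V,E)$ are simple and locally finite, and $x\sim y$ means that $xy\in E$. The set of vertices at distance $i$ from $x$ is $N_i(x)$. We put $N_1[x]:=N_1(x)\cup\{x\}$ and $d(x):=|N_1(x)|$. Once a vertex $x$ has been fixed, we abbreviate $N_i(x)$ to $N_i$. For $U\subset V$, we let $E(U)$ be the set of edges with both ends in $U$. For an edge $xy$, we put
$$w(x,y):=|N_1(x)\cup N_1(y)|=d(x)+d(y)-|N_1(x)\cap N_1(y)|.$$

\section{Preliminaries}

The Laplacian of a function $f:V\to\mathbb{R}$ is $\Delta f(x):=\sum_{y\sim x}(f(y)-f(x))$. For functions $f,g:V\to\mathbb{R}$, put
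\begin{align*}
\Gamma(f,g)(x)&:=\frac12\sum_{y\sim x}(f(y)-f(x))(g(y)-g(x)),\\
\Gamma_2(f)&:=\frac12\Delta\Gamma(f,f)-\Gamma(f,\Delta f),
\end{align*}
and write $\Gamma(f)$ for $\Gamma(f,f)$.

\begin{definition}[Bakry--\'Emery curvature \cite{BE,LY10}]
Let $K\in\mathbb{R}$. A graph $G$ satisfies $CD(\infty,K)$ at a vertex $x$ if $\Gamma_2(f)(x)\ge K\Gamma(f)(x)$ for all $f:V\to\mathbb{R}$. It has \emph{Bakry--\'Emery curvature at least $K$} if this holds at every vertex.
\end{definition}

The following criterion is a rearrangement of a known formula for $\Gamma_2$ (see \cite{LY10} and \cite[Proposition 1]{HPS}). We include the calculation, since we need this particular form.

\begin{proposition}\label{Bochner}
Fix a vertex $x$. For a function $f:V\to\mathbb{R}$ with $f(x)=0$, set
\begin{equation}\label{defD}
D(f):=\sum_{z\in N_2}\sum_{\substack{y\in N_1\\ y\sim z}}(f(z)-2f(y))^2+4\sum_{yy'\in E(N_1[x])}(f(y)-f(y'))^2.
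\end{equation}
Then $G$ satisfies $CD(\infty,K)$ at $x$ if and only if every such $f$ satisfies
\begin{equation}\label{criterion}
D(f)+2\Big(\sum_{y\in N_1}f(y)\Big)^2\ge\sum_{y\in N_1}\left(w(x,y)+2K\right)f(y)^2.
\end{equation}
\end{proposition}

\begin{proof}
Adding a constant to $f$ changes neither $\Gamma(f)$ nor $\Gamma_2(f)$, so it suffices to consider functions with $f(x)=0$. Put $\sigma:=\sum_{y\in N_1}f(y)$. The definitions give
\begin{align*}
2\Delta\Gamma(f)(x)&=\sum_{y\in N_1}\sum_{z\sim y}(f(z)-f(y))^2-d(x)\sum_{y\in N_1}f(y)^2,\\
4\Gamma(f,\Delta f)(x)&=2\sum_{y\in N_1}\sum_{z\sim y}f(y)(f(z)-f(y))-2\sigma^2.
\end{align*}
Subtracting and completing the square, we find
$$4\Gamma_2(f)(x)=\sum_{y\in N_1}\sum_{z\sim y}(f(z)-2f(y))^2-\sum_{y\in N_1}(d(x)+d(y))f(y)^2+2\sigma^2.$$
In the double sum, the term with $z=x$ is $4(f(y)-f(x))^2$. An edge $yy'\in E(N_1)$ occurs twice and contributes
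$$(f(y')-2f(y))^2+(f(y)-2f(y'))^2=4(f(y)-f(y'))^2+f(y)^2+f(y')^2.$$
The double sum is therefore $D(f)+\sum_{y\in N_1}|N_1(x)\cap N_1(y)|f(y)^2$, and hence
$$4\Gamma_2(f)(x)=D(f)+2\sigma^2-\sum_{y\in N_1}w(x,y)f(y)^2.$$
Since $4K\Gamma(f)(x)=2K\sum_{y\in N_1}f(y)^2$, the proposition follows.
\end{proof}

\begin{definition}
A \emph{separation} of a connected graph $G$ is a partition $(A,S,B)$ of $V$ such that $A$ and $B$ are non-empty, $S$ is finite, and no edge joins $A$ to $B$. It is \emph{minimum} if $|S|=\kappa$.
\end{definition}

Every connected non-complete graph has a minimum separation, and its middle part $S$ is non-empty. Moreover, each $s\in S$ has neighbors in both $A$ and $B$. Indeed, if $s$ had no neighbor in $B$, say, then moving $s$ to $A$ would give a separation with a smaller middle part.

\section{Bakry--\'Emery curvature at a vertex cut}\label{3}

In this section, $(A,S,B)$ is a minimum separation of a connected non-complete graph $G$. For $s\in S$, let $a(s)\ge 1$ and $b(s)\ge 1$ be the numbers of neighbors of $s$ in $A$ and in $B$, and set
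$$n(s):=a(s)+b(s),\qquad \theta(s):=\frac{a(s)}{n(s)}\in(0,1),\qquad h(s):=\frac{a(s)b(s)}{n(s)}=b(s)\theta(s).$$
Define $g:V\to[0,1]$ by
$$g(z):=\begin{cases}1,&\text{if } z\in A;\\ \theta(z),&\text{if } z\in S;\\ 0,&\text{if } z\in B.\end{cases}$$
A direct calculation shows that every $s\in S$ satisfies
\begin{equation}\label{meanvar}
\sum_{z\in N_1(s)\setminus S}(g(z)-g(s))=0\qquad\text{and}\qquad\sum_{z\in N_1(s)\setminus S}(g(z)-g(s))^2=h(s).
\end{equation}

Now fix a vertex $x\in S$. We write $a,b,n,\theta$ for $a(x),b(x),n(x),\theta(x)$, and set
$$\varphi:=g-\theta,\qquad X_A:=N_1\cap A,\qquad X_B:=N_1\cap B,\qquad X:=X_A\cup X_B,\qquad Y:=N_1\cap S.$$
Thus $\varphi(x)=0$, while $\varphi=1-\theta$ on $A$ and $\varphi=-\theta$ on $B$. By \eqref{meanvar},
\begin{equation}\label{atx}
\sum_{z\in X}\varphi(z)=0\qquad\text{and}\qquad\sum_{z\in X}\varphi(z)^2=h(x)>0.
\end{equation}

The following lemma plays the role for vertex cuts that \cite[Lemma 3.1]{CKL} plays for edge cuts.

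\begin{lemma}\label{key}
If $G$ satisfies $CD(\infty,K)$ at $x$, then
$$\sum_{y\in N_1}\left(4\kappa-2K-w(x,y)\right)\varphi(y)^2\ge4\sum_{y\in Y}\left(h(x)-h(y)\right).$$
\end{lemma}

\begin{proof}
We apply Proposition \ref{Bochner} to the function
$$f(z):=\begin{cases}\varphi(z),&\text{if } z\in N_1[x];\\ 2\varphi(z),&\text{if } z\in N_2\setminus S;\\ 0,&\text{otherwise}.\end{cases}$$
Put $r:=|Y|$ and $Z:=S\setminus Y$. Then $x\in Z$, $|Z|=\kappa-r$, and $f=0$ on $Z$.

The sum \eqref{defD} has exactly one term for each edge with at least one end in $N_1$. For an edge $yz$ with $y\in N_1$, this term equals $4\varphi(y)^2$ if $z\in Z$, and it equals $4(\varphi(y)-\varphi(z))^2$ if $z\notin Z$. We sort these edges into four classes.
\begin{enumerate}[(i)]
\item An edge with no end in $S$ lies inside $A$ or inside $B$, and contributes $0$.
\item The edges between $Y$ and $A\cup B$ contribute exactly $4\sum_{y\in Y}h(y)$, by \eqref{meanvar}.
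\item The edges between $N_1$ and $Z$ contribute at most $4(\kappa-r)\sum_{y\in N_1}\varphi(y)^2$.
\item The edges inside $Y$ contribute at most
$$4\sum_{\{y,y'\}\subset Y}(\varphi(y)-\varphi(y'))^2=4r\sum_{y\in Y}\varphi(y)^2-4\Big(\sum_{y\in Y}\varphi(y)\Big)^2.$$
\end{enumerate}
By \eqref{atx}, we have $\sum_{y\in N_1}f(y)=\sum_{y\in Y}\varphi(y)$. So the negative square in (iv) absorbs the second term on the left-hand side of \eqref{criterion}, and we obtain
$$\sum_{y\in N_1}\left(w(x,y)+2K\right)\varphi(y)^2\le4\sum_{y\in Y}h(y)+4(\kappa-r)\sum_{y\in N_1}\varphi(y)^2+4r\sum_{y\in Y}\varphi(y)^2.$$
Using \eqref{atx} once more, we write
$$\sum_{y\in Y}h(y)=r\sum_{z\in X}\varphi(z)^2-\sum_{y\in Y}(h(x)-h(y)).$$
Since $N_1$ is the disjoint union of $X$ and $Y$, substituting this proves the lemma.
\end{proof}

If $x$ maximizes $h$, then the right-hand side in Lemma \ref{key} is non-negative, and it remains to bound $w(x,y)$ from below. The difficult case is $y\in Y$, because $N_1[y]$ may be almost the same set as $N_1[x]$. The next lemma shows that $\varphi(y)$ is then small. For $y\in Y$, set
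$$R(y):=\sum_{z\in X\setminus N_1(y)}\left(\varphi(y)^2+\varphi(z)^2\right).$$

\begin{lemma}\label{missing}
Let $y\in Y$ satisfy $h(y)\le h(x)$. Then
$$R(y)\ge\frac n2\,\varphi(y)^2.$$
If equality holds, then $\varphi(y)=0$ and $X\subset N_1(y)$.
\end{lemma}

\begin{proof}
If $\varphi(y)=0$, both assertions are clear, because $\varphi$ does not vanish on $X$. Suppose that $\varphi(y)\ne0$. We prove that the inequality is strict. Interchanging $A$ and $B$ replaces $\varphi$ by $-\varphi$ and preserves $h$, $n$, and $R$. We may therefore assume that $\theta':=\theta(y)>\theta$, so that $\varphi(y)=\theta'-\theta>0$.

The hypothesis reads $b(y)\theta'\le b\theta$. It follows that
$$|X_B\setminus N_1(y)|\ge b-b(y)\ge\frac{b(\theta'-\theta)}{\theta'}.$$
Each $z\in X_B$ satisfies
$$\varphi(y)^2+\varphi(z)^2=(\theta'-\theta)^2+\theta^2\ge\frac{(\theta')^2}{2}.$$
Multiplying these estimates and using $b=n(1-\theta)$, we get
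$$R(y)\ge\frac n2\,(1-\theta)\theta'(\theta'-\theta).$$
Finally, $(1-\theta)\theta'=\theta'-\theta\theta'>\theta'-\theta$, since $\theta>0$ and $\theta'<1$.
\end{proof}

\section{Vertex-connectivity and Bakry--\'Emery curvature}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(A,S,B)$ be a minimum separation, and choose $x\in S$ so that $h(x)$ is maximum. We use the notation of Section \ref{3}.

For $z\in X_A$, the set $N_1(x)\cup N_1(z)$ contains the three disjoint sets $N_1[z]$, $X_B$, and $Y\setminus N_1(z)$. The same holds with $A$ and $B$ interchanged. For $y\in Y$, the set $N_1(x)\cup N_1(y)$ contains the disjoint sets $N_1[y]$ and $X\setminus N_1(y)$. Hence
\begin{align*}
w(x,z)&\ge\delta+1+b+|Y\setminus N_1(z)|&&\text{for } z\in X_A,\\
w(x,z)&\ge\delta+1+a+|Y\setminus N_1(z)|&&\text{for } z\in X_B,\\
w(x,y)&\ge\delta+1+|X\setminus N_1(y)|&&\text{for } y\in Y.
\end{align*}
We multiply each inequality by the value of $\varphi^2$ at the corresponding vertex and add them all. Each non-adjacent pair $(y,z)\in Y\times X$ contributes $\varphi(y)^2+\varphi(z)^2$ through the last terms. This gives
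\begin{equation}\label{sumw}
\sum_{y\in N_1}w(x,y)\varphi(y)^2\ge(\delta+1)\sum_{y\in N_1}\varphi(y)^2+ab\left((1-\theta)^2+\theta^2\right)+\sum_{y\in Y}R(y).
\end{equation}
By \eqref{atx}, we have $ab=nh(x)=n\sum_{z\in X}\varphi(z)^2$, and therefore
\begin{equation}\label{balance}
ab\left((1-\theta)^2+\theta^2\right)\ge\frac n2\sum_{z\in X}\varphi(z)^2.
\end{equation}
The choice of $x$ allows us to apply Lemma \ref{missing} to every $y\in Y$. Together with \eqref{sumw} and \eqref{balance}, it yields
$$\sum_{y\in N_1}w(x,y)\varphi(y)^2\ge\left(\delta+1+\frac n2\right)\sum_{y\in N_1}\varphi(y)^2.$$
Now Lemma \ref{key} shows that
\begin{equation}\label{final}
\left(4\kappa-2K-\delta-1-\frac n2\right)\sum_{y\in N_1}\varphi(y)^2\ge4\sum_{y\in Y}(h(x)-h(y))\ge0.
\end{equation}
The sum on the left is positive by \eqref{atx}. Moreover,
\begin{equation}\label{nbound}
n=d(x)-|Y|\ge\delta-(\kappa-1).
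\end{equation}
We conclude that $4\kappa-2K-\delta-1\ge(\delta+1-\kappa)/2$, which is \eqref{mainineq}.
\end{proof}

\begin{remark}
The proof uses the curvature bound only on $S$, and the degree bound only on $S$ and its neighbors.
\end{remark}

Following the equalities through this proof reveals the structure around every minimum cut.

\begin{proposition}\label{structure}
Suppose that $G$ attains equality in \eqref{mainineq}. Then \eqref{param} holds for an integer $m\ge\kappa$. Furthermore, every minimum separation $(A,S,B)$ has the following properties.
\begin{enumerate}[(i)]
\item The set $S$ is a clique.
\item There are sets $X_A\subset A$ and $X_B\subset B$ of size $m$ such that $N_1(s)\setminus S=X_A\cup X_B$ for all $s\in S$.
\item The triple $(A\setminus X_A,\,X_A,\,S\cup B)$ is a separation.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x\in S$ be any vertex that maximizes $h$. Equality in \eqref{mainineq} means that $4\kappa-2K-\delta-1=(\delta+1-\kappa)/2$. By \eqref{nbound}, the first factor in \eqref{final} is at most $0$, so it is $0$. Consequently, equality holds in \eqref{balance}, \eqref{final}, \eqref{nbound}, and in Lemma \ref{missing} for each $y\in Y$.

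Equality in \eqref{nbound} gives $Y=S\setminus\{x\}$ and $n=\delta+1-\kappa$. Equality in \eqref{balance} gives $\theta=1/2$. Thus $a=b=m$, where $m:=(\delta+1-\kappa)/2$. Solving the equality in \eqref{mainineq} for $K$, we find $K=3(\kappa-m)/2$.

Let $y\in Y$. By Lemma \ref{missing}, we have $\theta(y)=1/2$ and $X\subset N_1(y)$. By \eqref{final}, we have $h(y)=h(x)$, that is, $n(y)/4=n/4$. Hence $N_1(y)\setminus S=X$, which proves (ii). As every vertex of $S$ maximizes $h$, the conclusion $Y=S\setminus\{x\}$ applies to each of them. This proves (i).

A vertex of $X_A$ has at most $m-1+\kappa<\delta$ neighbors in $X_A\cup S$, and none in $B$. So $A\setminus X_A$ is non-empty, and by (ii) it has no neighbor in $S\cup B$. This proves (iii), which implies $m=|X_A|\ge\kappa$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{triangle}]
Take a minimum separation, and choose $x\in S$ with $h(x)$ maximum. The right-hand side in Lemma \ref{key} is non-negative, and $\varphi$ is not identically zero on $N_1$. Hence some $y\in N_1$ satisfies
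$$4\kappa-2K\ge w(x,y)\ge2\delta-t.\qedhere$$
\end{proof}

\section{Extremal graphs}

All our examples are blow-ups of paths. Let $I\subset\mathbb{Z}$ be a finite or infinite interval with at least three elements. Let $m_i$ be a positive integer for $i\in I$, and put $m_i:=0$ for $i\notin I$. Take disjoint sets $L_i$ of size $m_i$, called \emph{layers}, and join every vertex of $L_i$ to every vertex of $L_{i+1}$. In the \emph{clique blow-up}, each layer is a clique. In the \emph{coclique blow-up}, each layer is an independent set, so the graph is bipartite.

Both graphs remain connected after the deletion of a set that contains no whole layer. In particular, if $0$ is an interior point of $I$ and $L_0$ is a smallest layer, then the vertex-connectivity is $m_0$. We set
$$W_i:=m_{i-1}+m_i+m_{i+1}+\max\{m_{i-2},m_{i+2}\}.$$

\begin{lemma}\label{blowup}
Let $G$ be a clique or coclique blow-up, and let $x\in L_i$. If
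\begin{equation}\label{cond}
W_i+2K\le\min\{4m_i,\ 2d(x)+2\},
\end{equation}
then $G$ satisfies $CD(\infty,K)$ at $x$.
\end{lemma}

\begin{proof}
Let $f$ be a function with $f(x)=0$, and put $\sigma:=\sum_{y\in N_1}f(y)$. Let $U:=N_1[x]$ in the clique case and $U:=N_1$ in the coclique case. Write $\overline f:=\sigma/|U|$ and $v:=\sum_{y\in U}(f(y)-\overline f)^2$. Then
$$\sum_{y\in N_1}f(y)^2=v+\frac{\sigma^2}{|U|}.$$
Every $y\in N_1$ satisfies $w(x,y)\le W_i$. By Proposition \ref{Bochner} and \eqref{cond}, it suffices to prove that
\begin{equation}\label{goal}
D(f)+2\sigma^2\ge4m_iv+(2d(x)+2)\frac{\sigma^2}{|U|}.
\end{equation}

\noindent\textbf{Case 1.} The layers are cliques.

Here $|U|=d(x)+1$, and each $s\in L_i$ is adjacent to all other vertices of $U$. We have
$$\sum_{s\in L_i}\sum_{y\in U}(f(y)-f(s))^2=m_iv+|U|\sum_{s\in L_i}(f(s)-\overline f)^2.$$
The left-hand side counts the edges between $L_i$ and $U\setminus L_i$ once, and the edges inside $L_i$ twice. Since
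$$\sum_{ss'\in E(L_i)}(f(s)-f(s'))^2\le m_i\sum_{s\in L_i}(f(s)-\overline f)^2$$
and $m_i\le|U|$, we obtain $\sum_{yy'\in E(U)}(f(y)-f(y'))^2\ge m_iv$. Thus $D(f)\ge4m_iv$, and \eqref{goal} follows.

\noindent\textbf{Case 2.} The layers are independent sets.

Here $|U|=d(x)$. Each $z\in L_i\setminus\{x\}$ lies in $N_2$ and is adjacent to all of $U$, so it contributes at least $4v$ to $D(f)$. The edges at $x$ contribute $4v+4\sigma^2/|U|$. Thus $D(f)\ge4m_iv+4\sigma^2/|U|$, and \eqref{goal} follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equality}]
The condition \eqref{param} is necessary by Proposition \ref{structure}. Conversely, let $\delta$ and $K$ be given by \eqref{param}. These values give equality in \eqref{mainineq}, so we only have to construct graphs with these parameters. We distinguish two cases.

\noindent\textbf{Case 1.} We have $m>\kappa$.

Consider the finite clique blow-up with
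$$m_0:=\kappa,\qquad m_i:=m+\left\lfloor\frac{|i|}{3}\right\rfloor\quad\text{for } 1\le|i|\le3m+1.$$
Its vertex-connectivity is $\kappa$. A vertex $x\in L_i$ has $d(x)+1=m_{i-1}+m_i+m_{i+1}$. This number is $4m$ for the two end layers, at least $2m+\kappa$ for the other layers, and exactly $2m+\kappa$ for $i=0$. So the minimum degree is $\delta$.

It remains to check \eqref{cond}. For $i=0$, we have $W_0+2K=(3m+\kappa)+3(\kappa-m)=4\kappa$. This equals $4m_0$ and is at most $2(2m+\kappa)=2d(x)+2$. For $i\ne0$, we have $m_j\le m_i+1$ whenever $|j-i|\le2$. Since $2K\le-3$, it follows that
$$W_i+2K\le4m_i\qquad\text{and}\qquad W_i+2K\le(d(x)+1)+m_i\le2d(x)+2.$$
By Lemma \ref{blowup}, the curvature is at least $K$.

\noindent\textbf{Case 2.} We have $m=\kappa$.

Now $K=0$ and $\delta=3\kappa-1$. The graph $\mathbb{Z}\boxtimes K_\kappa$ is the clique blow-up with $m_i=\kappa$ for all $i\in\mathbb{Z}$. It has degree $\delta$ and vertex-connectivity $\kappa$, and \eqref{cond} holds because $W_i=4\kappa$.

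For uniqueness, let $G$ attain equality with these parameters, and let $(A_0,L_0,B_0)$ be a minimum separation of $G$. For $i\ge0$, define recursively $L_{i+1}$ as the set of vertices of $A_i$ with a neighbor in $L_i$, and put
$$A_{i+1}:=A_i\setminus L_{i+1},\qquad B_{i+1}:=B_i\cup L_i.$$
Since $m=\kappa$, Proposition \ref{structure} shows by induction that every $(A_i,L_i,B_i)$ is a minimum separation. It also shows that $L_i$ is a $\kappa$-clique, completely joined to $L_{i+1}$. For $i\ge1$, each vertex of $L_i$ has exactly $\kappa$ neighbors in $B_i$, so these neighbors form $L_{i-1}$.

Interchanging $A_0$ and $B_0$ produces the layers $L_{-1},L_{-2},\dots$ in the same way. The sets $L_i$, $i\in\mathbb{Z}$, are pairwise disjoint, and each vertex of $L_i$ has closed neighborhood $L_{i-1}\cup L_i\cup L_{i+1}$. As $G$ is connected, the layers cover $V$, and $G\cong\mathbb{Z}\boxtimes K_\kappa$.
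\end{proof}

Corollary \ref{zero} is the case $K=0$ of Theorems \ref{main} and \ref{equality}.

\begin{proof}[Proof of the sharpness in Theorem \ref{triangle}]
Let $m\ge\kappa$, and put $p:=m-\kappa$ and $K:=-2p$. Consider the coclique blow-up with $I=\mathbb{Z}$ and
$$m_0:=m-p,\qquad m_2=m_{-2}:=m+p,\qquad m_i:=m\quad\text{for all other } i.$$
It is triangle-free, and has minimum degree $\delta=2m$ and vertex-connectivity $\kappa=(\delta+K)/2$. We have $W_0+2K=4m-4p=4m_0$. Any four consecutive layers include at most one of $L_2$ and $L_{-2}$, so $W_i+2K\le4m-3p\le4m_i$ for $i\ne0$. In both cases, $W_i+2K\le4m\le2d(x)$. Lemma \ref{blowup} shows that the curvature is at least $K$.
\end{proof}

\begin{remark}\label{allK}
Let $\delta\ge1$ be an integer and let $K\le0$ be real. Put
$$\kappa:=\max\left\{1,\left\lceil\frac{3\delta+4K+9}{9}\right\rceil\right\},\qquad m:=\kappa+\left\lfloor-\frac{2K}{3}\right\rfloor.$$
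The graph of Theorem \ref{equality} with these parameters has curvature at least $K$ and minimum degree $2m+\kappa-1>3\kappa-4K/3-3\ge\delta$. Hence, among the connected non-complete graphs with minimum degree at least $\delta$ and curvature at least $K$, the least vertex-connectivity exceeds $\max\{1,\lceil(3\delta+4K+3)/9\rceil\}$ by at most one.
\end{remark}

\begin{remark}\label{positive}
Let $\kappa\le m\le3\kappa/2$, and consider the clique blow-up with three layers of sizes $m,\kappa,m$. It has minimum degree $\delta=m+\kappa-1$, and $W_i=2m+\kappa$ for each layer. So \eqref{cond} holds with $K=(3\kappa-2m)/2\ge0$, and the vertex-connectivity is
$$\kappa=\frac{2(\delta+K+1)}{5}.$$
This is at most $6/5$ times the right-hand side of \eqref{mainineq}. Taking $2m=3\kappa$ shows that, for finite graphs with non-negative curvature, the constant $1/3$ cannot be replaced by any number greater than $2/5$. We leave the exact constant for this class open.
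\end{remark}

\end{document}
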